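\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{problem}{Open Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\polylog}{\operatorname{polylog}}
\title{Exact Dynamic Distances with Short Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact distances in directed graphs whose edges may be inserted, may change length, and may be deleted provided that a short detour remains.

For lengths in $\{1,\ldots,W\}$ and detours of length at most $\sigma$, we answer single-source queries with $O(\sigma W n^{1.71})$ worst-case update and query time. The exponent is $5/3$ if $\omega=2$. The best published bound, which allows arbitrary deletions, is $O(n^{1.933})$~\cite{BK23}. We also show that any smaller exponent, even for insertions alone, would beat both standard algorithms for a hinted min-plus product.

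For polynomially large lengths, we maintain all-pairs distances deterministically in constant parallel time, under insertions, arbitrary length decreases and polylogarithmic length increases.

Neither algorithm handles arbitrary deletions.
\end{abstract}

\section{Introduction}

In a dense graph, a fresh shortest path computation after every update takes $\Theta(n^2)$ time. Van den Brand and Karczmarz~\cite{BK23} were the first to beat this for exact single-source distances. In unweighted digraphs they obtained $O(n^{1.933})$ time with randomization and $O(n^{1.969})$ time without it. Single-source \emph{reachability} is much faster, at $O(n^{1.529})$ time~\cite{San04}. It is unclear how much of this gap is necessary.

\begin{problem}\label{p:seq}
What is the right exponent for exact dynamic single-source distances? Is it larger than the exponent for reachability?
\end{problem}

A similar gap exists in the parallel setting. Directed reachability can be maintained in constant time per update on polynomially many processors~\cite{DKMSZ18}. For directed distances, the known constant-depth updates need majority gates~\cite{Hes03,DMVZ18}. To our knowledge, the following is open.

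\begin{problem}\label{p:par}
Can exact distances in digraphs be maintained in constant parallel time?
\end{problem}

We make progress on both questions for updates that do not push the endpoints of an edge far apart. This includes networks whose links change length but do not disappear, a model studied in~\cite{HPS21}. \textbf{We fall short of resolving either problem for arbitrary deletions}, and our bounds should be compared with earlier ones with that restriction in mind.

\subsection{Our results}

An \emph{update} inserts an edge, deletes an edge, or changes the length of an edge. Lengths lie in $\{1,\ldots,W\}$. For $\sigma\ge W$, call an update sequence \emph{$\sigma$-bounded} if at all times $\delta_G(u,v)\le\sigma$ for every pair $uv$ that is or once was an edge. Every sequence of insertions and length changes is $W$-bounded. Distances between other pairs are unrestricted.

\paragraph{Single-source distances.}
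Let $\kappa\in[2/3,1)$ be the solution of $\omega(1,\kappa,1)=3\kappa$.

\begin{theorem}\label{t:sssp}
There is a Monte Carlo data structure that maintains a digraph under a $\sigma$-bounded update sequence and returns the exact distances from any query source to all vertices. Its worst-case update and query time is $\sigma W n^{1+\kappa+o(1)}$. This is $O(\sigma Wn^{1.71})$, and it is $\sigma Wn^{5/3+o(1)}$ if $\omega=2$. Over polynomially many operations, all answers are correct with high probability against an adaptive adversary.
\end{theorem}

\paragraph{A matching barrier.}
The following \emph{hinted min-plus problem} is modelled on the Boolean problems of~\cite{BNS19}. Let $t=\lceil n^\kappa\rceil$ and $h=\lfloor n/t\rfloor$. The input arrives in three phases.
\begin{enumerate}
\item Matrices $A\in[h]^{n\times t}$ and $B\in[h]^{t\times n}$ are given and may be preprocessed in polynomial time.
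\item A vector $c\in[h]^t$ is given.
\item An index $i$ is given. The output is $\min_j(A_{ij}+c_j+B_{jl})$ for all $l\in[n]$.
\end{enumerate}
There are two standard solutions. One computes all $n^2$ answers in Phase~2 by the method of~\cite{AGM97}, in time $h\cdot n^{\omega(1,\kappa,1)+o(1)}=n^{1+2\kappa+o(1)}$. The other waits for Phase~3 and spends $O(n^{1+\kappa})$ time there.

\begin{theorem}\label{t:barrier}
Let $\epsilon>0$. Suppose that, after polynomial preprocessing, an unweighted digraph can be maintained under edge insertions and exact single-source queries in $O(n^{1+\kappa-\epsilon})$ worst-case time per operation. Then hinted min-plus can be solved with $O(n^{1+2\kappa-\epsilon})$ time in Phase~2 and $O(n^{1+\kappa-\epsilon})$ time in Phase~3.
\end{theorem}

So exact distances cannot match the reachability bound without a polynomial improvement over both standard solutions at once. We state this as a reduction and make no hardness conjecture. Indeed, the Boolean hinted problems have recently been sped up for thin hints~\cite{AV26}.

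\paragraph{Constant parallel time.}

\begin{theorem}\label{t:par}
Fix a constant $c\ge1$. Consider a digraph with lengths in $\{1,\ldots,n^c\}$ under edge insertions, arbitrary length decreases, and length increases by at most $\log^c n$. After polynomial preprocessing, all-pairs distances can be maintained explicitly and deterministically in $O(1)$ worst-case time per update, on a CRCW PRAM with polynomially many processors.
\end{theorem}

Theorem~\ref{t:par} also covers $\sigma$-bounded deletions for $\sigma\le\log^c n$, because giving a deleted edge length $\sigma$ changes no distance.

\subsection{Further related work}

Algebraic distance oracles go back to Sankowski~\cite{San05}. For a single query pair in an unweighted digraph, the bound was improved in~\cite{BNS19,KS23} and recently to $O(n^{1.58})$~\cite{BKP26}. Approximate single-source distances are studied in~\cite{BN19,BFN22}. Subquadratic dynamic reachability is believed to require fast matrix multiplication~\cite{AW14}. The lower bound of~\cite{AW14} for large weights rests on the APSP hypothesis, which has been refuted~\cite{AV26}.

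\subsection{Technical ideas}

Algebraic oracles count walks by length in a slightly outdated copy of the graph. They correct for a changed edge by subtracting every walk through it. With distance bound $H$, that correction is a polynomial with $H$ terms.

Our main observation is that most of these walks can be left in. A walk that uses an outdated edge $uv$ is harmless if it reaches $v$ later than the true distance of $v$. It therefore suffices to cancel uses of the edge during a window of at most $\sigma$ time steps. The resulting counts are not the walk counts of any static graph, but they vanish in the right places.

The other ingredients are known. We use polynomial matrix inverses with lazy low-rank updates~\cite{San04,San05}, and the classical fact that a long search has a thin layer~\cite{ET75}. The parallel algorithm uses reduced lengths~\cite{Joh77}, counting modulo many primes~\cite{DMVZ18}, and background recomputation~\cite{DMSVZ19}.

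\subsection{Organization}

Section~\ref{s:prelim} fixes notation and Section~\ref{s:outline} outlines the main algorithm. Section~\ref{s:windows} develops the cancellation technique. Sections~\ref{s:sssp}, \ref{s:barrier} and~\ref{s:par} prove Theorems~\ref{t:sssp}, \ref{t:barrier} and~\ref{t:par}.

\section{Preliminaries}\label{s:prelim}

Graphs have no self-loops or parallel edges, and $W\le n^{O(1)}$. We write $\ell(uv)$ for the current length of $uv$, with $\ell(uv)=\infty$ for non-edges. Distances in $G$ are denoted by $\delta_G$. The coefficient of $x^j$ in a polynomial $P$ is $P[j]$. All sequential arithmetic is over $\F=\mathbb{Z}_p$, for a sufficiently large prime $p=n^{O(1)}$.

An $n\times n^a$ matrix can be multiplied by an $n^a\times n$ matrix in $n^{\omega(1,a,1)+o(1)}$ time, and $\omega=\omega(1,1,1)$. The function $\omega(1,a,1)$ is convex in $a$. It is known that $\omega(1,1/2,1)\le2.043$~\cite{WXXZ24} and $\omega\le9/4$~\cite{Ope26,Pas26}. Hence
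\[
\omega(1,a,1)\le2.043+0.414\,(a-1/2)\qquad\text{for }a\in[1/2,1],
\]
which gives $\kappa\le1.836/2.586<0.71$. If $\omega=2$, then $\kappa=2/3$.

\section{Technical outline}\label{s:outline}

Take $W=1$ and $\omega=2$ for this section. We keep a table of weighted walk counts, for all pairs and all lengths up to $O(h)$, in a snapshot that is $O(k)$ updates old. Refreshing it every $k$ updates costs about $hn^2/k$ time per update.

A query explores the graph in rounds, each covering $h$ further distance values. A round restarts from the thinnest layer found in the previous round. These layers contain $O(n/h)$ vertices in total.

We describe each round by a list of \emph{events}. An event adds or subtracts a signal at one vertex at one time. There is one event per restart vertex and $O(\sigma)$ events per changed edge. To test whether a target has been reached by a given time, we read one table entry per event.

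Over all rounds, a target thus costs $\Ot(n/h+k\sigma)$ time. For constant $\sigma$, the three terms $hn^2/k$, $n^2/h$ and $nk$ balance at $h=n^{1/3}$ and $k=n^{2/3}$.

\section{Cancelling walks within windows}\label{s:windows}

\subsection{The table}

For all $u,v\in V$, including $u=v$, choose $a_{uv}\in\F$ independently and uniformly at random. Let $G_0$ be a graph with lengths $\ell_0$. Define a matrix $M(x)$ by
\[
M_{uv}=a_{uv}x^{\ell_0(uv)}\quad\text{for }uv\in E(G_0),\qquad M_{vv}=a_{vv}x\quad\text{for }v\in V,
\]
with all other entries zero. The diagonal lets a walk wait at a vertex for one time step. For $H\ge W$, the \emph{table} of $G_0$ is
\[
Z=(I-M)^{-1}\bmod x^{H+1}.
\]
The inverse exists because $x$ divides $M$.

\begin{lemma}\label{l:table}
Let $k=\lceil n^\kappa\rceil$. After $Hn^{\omega+o(1)}$ preprocessing time, and with $Hn^{\omega(1,\kappa,1)-\kappa+o(1)}$ worst-case time per update, one can maintain the table of a snapshot $G_0$ that is at most $2k$ updates old.
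\end{lemma}

\begin{proof}
A batch of $k$ updates changes $M$ to $M+UV^\top$, where $U$ and $V$ have at most $k$ columns and $x$ divides $U$. By the Woodbury identity, the new table is
\[
Z+ZU\,(I-V^\top ZU)^{-1}\,V^\top Z .
\]
The middle matrix is congruent to $I$ modulo $x$, so Newton iteration inverts it. Each ring operation takes $\Ot(H)$ time. The batch therefore takes $Hn^{\omega(1,\kappa,1)+o(1)}$ time. We spread this work over the next $k$ updates and keep using the previous table meanwhile. The initial table is computed by Newton iteration as well.
\end{proof}

Let $D$ be the set of pairs with $\ell\ne\ell_0$, and let $T$ be the set of their endpoints. Then $|D|\le2k$ and $|T|\le4k$.

\subsection{One round}

Fix a source $s$ and write $d(v)=\delta_G(s,v)$ for distances in the \emph{current} graph. A \emph{round} is specified by integers $\alpha<\gamma<\beta$ with $\beta-\alpha\le H+1$, and by a set $S$ of vertices, such that:
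\begin{enumerate}
\item[(R1)] all vertices with $d(v)\le\gamma$ are known, together with their distances;
\item[(R2)] $\alpha<d(z)\le\gamma$ for all $z\in S$;
\item[(R3)] every shortest path from $s$ to a vertex $t$ with $d(t)>\gamma$ meets $S$.
\end{enumerate}
The round must find all vertices $t$ with $\gamma<d(t)\le\beta$, and their distances. Put $J=\{\alpha+1,\ldots,\beta\}$.

We first define some objects in terms of the true distances $d$. Lemma~\ref{l:round} then shows how to build them without knowing $d$ in advance.

\paragraph{Blocked pairs.}
For $uv\in D\cap E(G_0)$ and $\tau\in J$, call $(uv,\tau)$ \emph{blocked} if
\begin{equation}\label{e:blocked}
d(u)+\ell_0(uv)\le\tau\le d(v).
\end{equation}

\paragraph{The time-expanded graph.}
Let $X$ be the acyclic graph on $V\times J$ with the following arcs, whenever both ends exist:
\begin{itemize}
\item $(u,\tau-\ell_0(uv))\to(v,\tau)$ of weight $a_{uv}$, for each $uv\in E(G_0)$ with $(uv,\tau)$ not blocked;
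\item $(v,\tau-1)\to(v,\tau)$ of weight $a_{vv}$, for each $v\in V$.
\end{itemize}

\paragraph{Injections.}
We place an \emph{injection} at $(z,d(z))$ for each $z\in S$. We also place one at $(v,d(u)+\ell(uv))$ for each $uv\in D\cap E(G)$, if that time lies in $J$. Every injection gets its own random weight from $\F$.

Define $f(v,\tau)$ as a sum over all injections and all paths in $X$ from the injection to $(v,\tau)$. Each term is the weight of the injection times the product of the arc weights. Put $f(v,\tau)=0$ for $\tau\le\alpha$. As a polynomial in the random weights, $f(v,\tau)$ has degree at most $H+1$.

\begin{lemma}\label{l:support}
Let $\tau\in J$ and $d(t)>\gamma$. Then $f(t,\tau)$ is a nonzero polynomial if and only if $d(t)\le\tau$.
\end{lemma}

\begin{proof}
Call a node $(v,\tau')$ \emph{sound} if $d(v)\le\tau'$. All injections are at sound nodes. We claim that every arc leaving a sound node enters a sound node.

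This is clear for waiting arcs, and for edges outside $D$, which have the same length in $G$. Consider an arc $(u,\tau'-\ell_0(uv))\to(v,\tau')$ with $uv\in D$ and a sound tail. The left inequality of~\eqref{e:blocked} holds for $\tau'$. The pair is not blocked, so the right inequality fails, and $\tau'>d(v)$. This proves the claim. Hence $f(t,\tau)=0$ whenever $d(t)>\tau$.

Now suppose $d(t)\le\tau$. Take a shortest $s\to t$ path in $G$, and a vertex $z\in S$ on it. If the path has an edge of $D$ after $z$, let $y$ be the head of the last such edge. Otherwise let $y=z$. In both cases there is an injection at $(y,d(y))$. Let $b$ be its weight.

The suffix $P$ from $y$ to $t$ avoids $D$. So it lies in $G_0$ with the same lengths, and none of its edges is ever blocked. Following $P$ and then waiting at $t$ is a path in $X$. It contributes the monomial
\[
b\cdot a_{tt}^{\,\tau-d(t)}\prod_{uv\in P}a_{uv}.
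\]
Since $P$ is simple, no other path contributes this monomial. Its coefficient is therefore $1$.
\end{proof}

\paragraph{Events.}
An \emph{event} is a triple $(y,\tau,c)$. Each injection gives an event with its vertex, time and weight. Each blocked pair $(uv,\tau)$ gives the event
\begin{equation}\label{e:cancel}
\bigl(v,\ \tau,\ -a_{uv}\,f(u,\tau-\ell_0(uv))\bigr).
\end{equation}
Let $\mathcal E$ be the list of all events of the round.

\begin{lemma}\label{l:eval}
For all $t\in V$ and $\tau\in J$,
\begin{equation}\label{e:eval}
f(t,\tau)=\sum_{(y,\tau',c)\in\mathcal E,\ \tau'\le\tau}c\cdot Z_{yt}[\tau-\tau'].
\end{equation}
\end{lemma}

\begin{proof}
Split the paths that end at $(v,\tau)$ by their last arc. This gives
\[
f(v,\tau)=a_{vv}f(v,\tau-1)+\sum_{uv\in E(G_0)}a_{uv}f(u,\tau-\ell_0(uv))+\sum_{(v,\tau,c)\in\mathcal E}c .
\]
Here the middle sum includes the blocked pairs, and the events~\eqref{e:cancel} remove exactly those terms.

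Form the row vectors $F$ and $C$ with entries
\[
F_v=\sum_{\tau\in J}f(v,\tau)\,x^{\tau-\alpha-1},\qquad C_v=\sum_{(v,\tau,c)\in\mathcal E}c\,x^{\tau-\alpha-1}.
\]
The recurrence says that $F\equiv FM+C\pmod{x^{\beta-\alpha}}$. Since $\beta-\alpha\le H+1$, we get $F\equiv CZ\pmod{x^{\beta-\alpha}}$. Comparing coefficients yields~\eqref{e:eval}.
\end{proof}

\begin{lemma}\label{l:round}
A round with $S\neq\emptyset$ can be carried out in $\Ot((n+Hk)\cdot|\mathcal E|)$ time. It is correct unless a nonzero polynomial $f(t,\tau)$ that it tests vanishes at the random weights.
\end{lemma}

\begin{proof}
We first build $\mathcal E$ by sweeping $\tau=\alpha+1,\ldots,\beta$. Before step $\tau$, we know:
\begin{itemize}
\item all events with time less than $\tau$;
\item the values $f(v,\tau')$ for all $v\in T$ and $\tau'<\tau$;
\item all $v\in T$ with $d(v)<\tau$, and their distances.
\end{itemize}
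This holds initially by (R1).

Lengths are positive, so this information determines the events at time $\tau$. An injection through $uv$ requires $d(u)=\tau-\ell(uv)<\tau$. The left inequality of~\eqref{e:blocked} likewise concerns a distance below $\tau$. The right inequality holds exactly when $v$ has no distance below $\tau$. The value in~\eqref{e:cancel} refers to an earlier time. Injections at $S$ are known by (R1) and (R2).

After adding these events, we evaluate $f(v,\tau)$ for all $v\in T$ by~\eqref{e:eval}. A vertex $v\in T$ whose distance is still unknown has $d(v)>\gamma$ and $d(v)\ge\tau$. By Lemma~\ref{l:support}, $d(v)=\tau$ if and only if $f(v,\tau)\ne0$. This restores the invariant. The sweep takes $O(Hk\,|\mathcal E|)$ time.

Finally, consider each remaining vertex $t$ with $d(t)>\gamma$. By Lemma~\ref{l:support}, the values $f(t,\tau)$ are zero for $\tau<d(t)$ and nonzero for $\tau\ge d(t)$. Binary search on $J$ thus finds $d(t)$ or shows that $d(t)>\beta$. It uses $O(\log H)$ evaluations of~\eqref{e:eval}, each taking $O(|\mathcal E|)$ time.
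\end{proof}

\section{Single-source distances}\label{s:sssp}

We now prove Theorem~\ref{t:sssp}. Let
\[
k=\lceil n^\kappa\rceil,\qquad h=\lceil n/k\rceil,\qquad \Delta=hW,\qquad H=2\Delta .
\]

\paragraph{Updates.}
We maintain the table of Lemma~\ref{l:table}, together with the set $D$ and the old lengths of its pairs. Since $\omega(1,\kappa,1)=3\kappa$, the worst-case update time is
\[
Wn^{1-\kappa}\cdot n^{3\kappa-\kappa+o(1)}=Wn^{1+\kappa+o(1)}.
\]

\paragraph{Queries.}
Round $0$ has $(\alpha,\gamma,\beta)=(-1,0,\Delta)$ and $S_0=\{s\}$. For $i\ge1$, round $i$ has
\[
(\alpha,\gamma,\beta)=\bigl((i-1)\Delta,\ i\Delta,\ (i+1)\Delta\bigr).
\]
To choose its set $S_i$, split the distance values in $((i-1)\Delta,i\Delta]$ into $h$ bands of $W$ consecutive values. Let $S_i$ consist of the vertices in the least populated band.

Conditions (R1) and (R2) hold by the previous rounds. Along a shortest path, the distance grows by at most $W$ per edge. So a shortest path to a vertex beyond distance $i\Delta$ visits every band, which is (R3). In particular, if $S_i$ is empty then all reachable vertices have been found, and we stop.

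\paragraph{Counting the events.}
Let $n_i$ be the number of vertices with distance in $((i-1)\Delta,i\Delta]$. Then $|S_i|\le n_i/h$ for $i\geq1$, so $\sum_i|S_i|\le1+n/h$.

Every time step belongs to at most two rounds. Each pair in $D$ therefore gives at most two injections in the whole query.

Now let $uv\in D\cap E(G_0)$. If $d(u)=\infty$, the edge is never blocked. Otherwise $d(v)\le d(u)+\sigma$, because the update sequence is $\sigma$-bounded. At most $\sigma$ times $\tau$ then satisfy~\eqref{e:blocked}, so the edge gives at most $2\sigma$ blocked pairs over all rounds. This is the only place where we restrict the updates.

Altogether there are $O(n/h+k\sigma)=O(k\sigma)$ events. Since $Hk=O(nW)$, Lemma~\ref{l:round} bounds the query time by
\[
\Ot(nW\cdot k\sigma)=\Ot(\sigma Wn^{1+\kappa}).
\]

\paragraph{Error probability.}
Fix the adversary's own randomness, and consider the execution in which every zero test gives the symbolically correct answer. Its outputs are the true distances. Hence its updates, its queries and its tested polynomials do not depend on our random weights.

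This execution makes polynomially many tests. By the Schwartz--Zippel lemma, each nonzero polynomial vanishes with probability at most $(H+1)/p$. For a large enough $p=n^{O(1)}$, with high probability none of them vanishes. The real execution then coincides with this one. \qed

\section{Reduction from hinted min-plus}\label{s:barrier}

\begin{proof}[Proof of Theorem~\ref{t:barrier}]
In Phase~1, create vertices $r_1,\ldots,r_n$ and $w_1,\ldots,w_n$. For each $j\in[t]$, create the two directed paths
\[
p_{j,h}\to\cdots\to p_{j,1}\to m_{j,1}\to\cdots\to m_{j,h}
\qquad\text{and}\qquad
q_{j,1}\to\cdots\to q_{j,h}.
\]
Add the edges $r_i\to p_{j,A_{ij}}$ and $q_{j,B_{jl}}\to w_l$ for all $i,j,l$. The graph has $2n+3th\le5n$ vertices. Preprocess it.

In Phase~2, insert the $t$ edges $m_{j,c_j}\to q_{j,1}$. This takes $O(t\cdot n^{1+\kappa-\epsilon})=O(n^{1+2\kappa-\epsilon})$ time.

In Phase~3, query the source $r_i$. There is exactly one $r_i\to w_l$ path for each $j$. Its length is
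\[
1+(A_{ij}-1)+1+(c_j-1)+1+(B_{jl}-1)+1=A_{ij}+c_j+B_{jl}+1.
\]
The required outputs are therefore the values $\delta_G(r_i,w_l)-1$.
\end{proof}

\section{All-pairs distances in constant parallel time}\label{s:par}

We now prove Theorem~\ref{t:par}. Here too, only a short window of coefficients matters. For each source, the window starts at the distance in the snapshot.

\paragraph{Primitives.}
With polynomially many processors, each of the following tasks takes $O(1)$ time.
\begin{enumerate}
\item[(P1)] Finding the minimum of polynomially many $O(\log n)$-bit numbers, by comparing all pairs.
\item[(P2)] Adding $\polylog n$ numbers of $O(\log n)$ bits. Also multiplying two elements, or inverting an element with constant term $1$, in $\mathbb{Z}_q[x]/(x^{K+1})$, where $q\le n^{O(1)}$ is prime and $K\le\polylog n$.
\item[(P3)] Computing all distances in a graph with $\polylog n$ vertices and positive $O(\log n)$-bit lengths.
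\end{enumerate}

For (P2), write $(1-g)^{-1}=\sum_{j\le K}g^j$ when $g(0)=0$. Kronecker substitution then reduces all these operations to iterated addition, iterated multiplication and division of integers with $\polylog n$ bits. These problems lie in $\mathsf{TC}^0\subseteq\mathsf{NC}^1$~\cite{HAB02}, so they have fan-in-two circuits of depth $O(\log\log n)$. Cut such a circuit into $O(1)$ layers of depth at most $\frac12\log\log n$. Each output of a layer depends on at most $\sqrt{\log n}$ bits and can be read from a lookup table.

For (P3), enumerate all walks with at most $\sqrt{\log n}$ edges. There are $n^{o(1)}$ of them. Add up their lengths by (P2) and take minima by (P1). Constantly many repetitions account for all walks with $\polylog n$ edges.

\paragraph{Epochs.}
Let $L=2\lceil\log^3n\rceil$. Every $L$ updates, we take a snapshot $G_0$ and start a new copy of the structure below. Its initialization takes $O(\log^2n)$ parallel time, and each update takes $O(1)$ time.

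We spread the initialization over the first $L/2$ updates after the snapshot. During the next $L/2$ updates, the copy processes two updates per step and catches up. It supplies the distances for the following $L$ updates and is then discarded. The first $L$ updates are served by a copy built in preprocessing. At most two copies run at a time, and each processes at most $2L$ updates.

\paragraph{Handling increases.}
Let $\ell^+(e)$ be the largest length that $e$ has had since the snapshot. In particular, $\ell^+(e)=\infty$ if $e\notin E(G_0)$. Let $G^+$ be the graph with lengths $\ell^+$. It has the same edges as $G_0$, and its lengths have grown by at most $K=2L\lceil\log^cn\rceil$ in total. Thus
\begin{equation}\label{e:window}
\delta_{G_0}(s,v)\le\delta_{G^+}(s,v)\le\delta_{G_0}(s,v)+K .
\end{equation}

Fix a source $s$, and restrict attention to the vertices reachable from $s$ in $G_0$. Define the reduced lengths
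\[
r(uv)=\ell^+(uv)+\delta_{G_0}(s,u)-\delta_{G_0}(s,v)\ge0 .
\]
Every cycle has positive length, so the edges with $r=0$ form an acyclic graph.

Let $N$ be the matrix with entries $N_{uv}=x^{r(uv)}$ for edges $uv$. A walk with $n(K+1)$ edges has reduced length more than $K$, so $N$ is nilpotent modulo $x^{K+1}$. Put
\[
Y=(I-N)^{-1}\bmod x^{K+1}.
\]
Over the integers, $Y_{sv}[j]$ counts the $s\to v$ walks in $G^+$ of length $\delta_{G_0}(s,v)+j$. By~\eqref{e:window}, the smallest $j$ with $Y_{sv}[j]\ne0$ determines $\delta_{G^+}(s,v)$.

Each of these walks has at most $n^{c+1}+K$ edges. A nonzero count is therefore at most $n^{n^{c+1}+K}$, and it has at most $Q=(n^{c+1}+K)\lceil\log_2n\rceil$ prime divisors. For every source, we maintain $Y$ modulo each of the first $Q+1$ primes. A count is zero exactly when all its residues are zero. The distances in $G_0$ and the initial matrices are computed in $O(\log^2n)$ parallel time by repeated squaring.

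Suppose an update raises the reduced length of $uv$ from $r$ to $r'$, and put $g=x^r-x^{r'}$. By the Sherman--Morrison identity, the new entries are
\[
Y_{yz}-\frac{g\,Y_{yu}\,Y_{vz}}{1+g\,Y_{vu}} .
\]
The denominator has constant term $1$. Otherwise $r=0$ and there is a $v\to u$ walk of reduced length $0$, which gives a cycle of length $0$. By (P2), all entries can be updated in $O(1)$ time, for all sources and primes at once. By (P1), we then obtain $\delta_{G^+}$.

\paragraph{Handling insertions and decreases.}
We have $\ell\le\ell^+$, with equality on all but at most $2L$ pairs. Let $T$ be the set of endpoints of these pairs. Form the complete graph $R$ on $T$, in which $yz$ has length $\min\{\ell(yz),\delta_{G^+}(y,z)\}$. Compute $\delta_R$ by (P3).

Splitting a shortest path of $G$ at its edges with $\ell<\ell^+$ shows that
\[
\delta_G(s,t)=\min\Bigl\{\delta_{G^+}(s,t),\ \min_{y,z\in T}\bigl(\delta_{G^+}(s,y)+\delta_R(y,z)+\delta_{G^+}(z,t)\bigr)\Bigr\}.
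\]
By (P1), this is evaluated for all pairs in $O(1)$ time. \qed

\end{document}
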